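\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sym}{\R^{3\times3}_{\rm sym}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{On the $N$-State Problem in Geometrically Linearized Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many pairwise incompatible strains are needed to form a non-trivial, exactly stress-free microstructure in geometrically linearized elasticity. In every dimension $n\geq3$ the answer is four, whereas it is five for gradients: any three strains are rigid, and an explicit set of four strains is not. We also prove that in three dimensions four strains in general position are rigid. The rigidity proofs adapt the Fourier bootstrap which R\"uland and Tribuzio devised for the Tartar square to solutions without any regularity and to curved characteristic cones.
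\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with displacements whose linearized strain takes finitely many values, no two of which can be joined across an interface. Such sets of strains arise in models of shape-memory alloys, for instance among the variants of the cubic-to-monoclinic transformation \cite{BFJK94,CS13}. Already three such strains can support \emph{approximately} stress-free microstructures, namely laminates of infinite order. We ask how many are needed for an \emph{exactly} stress-free one.

\subsection{Incompatible strains and the stress-free setting}
Let $\Omega\subset\R^n$ be open and connected and let $\K\subset\R^{n\times n}_{\rm sym}$ be a finite set of ``wells''. We consider the differential inclusion
\begin{equation}\label{eq:incl}
\chi:=e(u):=\tfrac12(\nabla u+\nabla u^T)\in\K\quad\text{a.e. in }\Omega,\qquad u\in H^1_{loc}(\Omega;\R^n),
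\end{equation}
and refer to the strain $\chi$ as a \emph{solution}. A matrix is \emph{compatible} if it has the form $a\odot\xi:=\frac12(a\otimes\xi+\xi\otimes a)$. Equivalently, it has at most one positive and at most one negative eigenvalue. Two wells with a compatible difference form simple laminates. We call $\K$ \emph{incompatible} if no difference of two distinct wells is compatible, and \emph{rigid} if all solutions of \eqref{eq:incl}, on all $\Omega$, are constant. The \emph{$N$-state problem} asks whether every incompatible set with $N$ elements is rigid.

For $n=2$ this is true for all $N$ by compensated compactness (see Remark \ref{rmk:2d}). We therefore assume that $n\geq3$.

\subsection{The main results}
For $(p,q,r)\in\R^3$ we set
\begin{equation}\label{eq:Emap}
\mathcal{E}(p,q,r):=\begin{pmatrix}2q&r&p\\ r&2p&q\\ p&q&0\end{pmatrix},
\end{equation}
filled up with zeros if $n>3$. We let $\X\subset\R^3$ consist of the points
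\begin{equation}\label{eq:X}
X_1=(0,0,-54),\quad X_2=(-24,-24,-30),\quad X_3=(14,-4,55),\quad X_4=(24,48,108).
\end{equation}
Our first result solves the $N$-state problem.

\begin{thm}\label{thm:main}
Let $n\geq3$.
\begin{itemize}
\item[(i)] Every incompatible set of at most three wells is rigid. More generally, so is every finite incompatible set which lies in a two-dimensional affine subspace of $\R^{n\times n}_{\rm sym}$.
\item[(ii)] The set of four wells $\K=\mathcal{E}(\X)$ is incompatible, and \eqref{eq:incl} has a non-constant periodic solution on $\R^n$.
\end{itemize}
\end{thm}

The second result shows that the behaviour in (ii) is exceptional. Given a three-dimensional subspace $L\subset\Sym$, choose a basis $S_1,S_2,S_3$ of $L^\perp$ and define the cubic form
\begin{equation}\label{eq:P}
P(\xi):=\det(S_1\xi,S_2\xi,S_3\xi).
\end{equation}
We call $L$ \emph{non-singular} if $\nabla P\neq0$ on $\C^3\setminus\{0\}$.

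\begin{thm}\label{thm:generic}
Let $n=3$ and let $L$ be non-singular. Then every finite incompatible set which lies in a translate of $L$ is rigid. In particular, $\{A_1,\dots,A_4\}$ is rigid for all $(A_1,\dots,A_4)$ outside a proper algebraic subset of $(\Sym)^4$.
\end{thm}

We add some remarks on the proofs. Both rigidity statements rest on the idea behind the lower bound of R\"uland and Tribuzio for the singularly perturbed Tartar square \cite{RT22}. The linear constraint confines the Fourier transform of a solution to thin cones. The finiteness of $\K$ ties the contributions of different cones together through a nonlinear relation. Finally, the Fourier support of a polynomial expression lies in a Minkowski sum of the cones. Played against each other, these facts reduce the Fourier support step by step.

In \cite{RT22} the cones surround two lines, a surface energy truncates them, and each step makes them shorter. For Theorem \ref{thm:main}(i) the cones are again lines, and one step applied to a difference $\chi(\cdot+h)-\chi$ suffices. For Theorem \ref{thm:generic} we face the curved cone $\{P=0\}$, and nothing truncates it. Our iteration therefore removes \emph{directions}. Each step produces a blow-up sequence which asymptotically solves one more differential equation. In this way the cone is reduced to finitely many lines, and then to at most one.

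The wells in Theorem \ref{thm:main}(ii) escape this mechanism because their cone contains a plane. We do not classify the quadruples which are covered by neither theorem.

\subsection{Relation to the literature}
For gradients, the $N$-state problem is rigid for $N\leq4$ (see \cite{BJ87,CK02} and the recent proof in \cite{B26}). Kirchheim and Preiss found a flexible set with $N=5$, see \cite{K03,FS18}. Three states are rigid for the divergence \cite{PP04}, and two states are rigid for general operators \cite{DPR18}. Sorella and Tione \cite{ST21} proved rigidity of three states for all first order operators. They also gave a flexible four-state example, for an operator which is constructed to fit the states. These last two results do not apply to strains, whose compatibility condition is prescribed and of second order.

For strains, the closest result that we know is due to Indergand, Kochmann, R\"uland, Tribuzio and Zillinger \cite{IKRTZ}. They prove qualitative and quantitative rigidity of the particular $T_3$-structure from \cite{BFJK94}. Theorem \ref{thm:main}(i) gives exact rigidity of all incompatible triples, including the monoclinic ones from \cite{CS13}. Convex integration solutions are known for sets of strains which contain compatible pairs \cite{R16}. We are not aware of an earlier answer to the four-state problem for strains. Further developments of the bootstrap from \cite{RT22} can be found in \cite{RRT23,M26}.

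Two other tools have clear predecessors. The construction follows Kirchheim's principle of an open set in which only the points near $\K$ are stable \cite{K03}, with localized plane waves as in \cite{DS09}. Lemma \ref{lem:conc} is a version, for Fourier multipliers, of recent structure theorems for concentrations \cite{GR,AA26}. We prove it directly, using weak type estimates in the spirit of \cite{DR16}.

\subsection{Outline of the article}
Section \ref{sec:flex} contains the construction for Theorem \ref{thm:main}(ii). In Section \ref{sec:three} we collect Fourier space estimates and prove Theorem \ref{thm:main}(i). Section \ref{sec:boot} is devoted to the bootstrap argument and to Theorem \ref{thm:generic}.

\section{A Construction with Four Wells}\label{sec:flex}

It suffices to prove Theorem \ref{thm:main}(ii) for $n=3$. For a function $\phi$ of $(x_1,x_2)$ we set
$$
\B\phi:=(\p_{112}\phi,\ \p_{122}\phi,\ \p_{111}\phi+\p_{222}\phi),\qquad v_\phi:=2(\p_{22}\phi,\ \p_{11}\phi,\ \p_{12}\phi).
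$$
Viewing $v_\phi$ as a displacement on $\R^3$, we have
\begin{equation}\label{eq:potential}
e(v_\phi)=\mathcal{E}(\B\phi).
\end{equation}
The symbol of $\B$ in the direction $(1,t)$ is $c(t):=(t,t^2,1+t^3)$. We write $\Lambda:=\{\beta c(t):\beta,t\in\R\}$.

We have $\frac12\det\mathcal{E}(p,q,r)=pqr-p^3-q^3$. On $X_2-X_1$, $X_3-X_1$, $X_4-X_1$, $X_3-X_2$, $X_4-X_2$, $X_4-X_3$ this expression takes the values
$$
41472,\quad -8784,\quad 62208,\quad 1728,\quad -6912,\quad -114048.
$$
All differences of wells thus have rank three, and $\mathcal{E}(\X)$ is incompatible.

\subsection{Four interlocked tetrahedra}
The set $\X$ is a $T_4$-structure with respect to $\Lambda$. We thicken its four arms to tetrahedra. Indices $j$ are taken modulo four.

\begin{lem}\label{lem:tetra}
There are non-degenerate open tetrahedra $\U_1,\dots,\U_4\subset\R^3$ such that $X_j$ is a vertex of $\U_j$, the three edges at $X_j$ have directions in $\Lambda$, and the closed face opposite to $X_j$ is contained in $\U_{j+1}$.
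\end{lem}

\begin{proof}
\emph{Step 1: The arms.} Let $(t_j)=(0,1,-2,2)$, $(\alpha_j)=(18,8,1,-3)$ and $d_j(\tau):=\alpha_jc(t_j+\tau)$. We abbreviate $d_j:=d_j(0)$ and $d_j':=d_j'(0)$. Thus
$$
d_1=(0,0,18),\quad d_2=(8,8,16),\quad d_3=(-2,4,-7),\quad d_4=(-6,-12,-27),
$$
and \eqref{eq:X} gives
\begin{equation}\label{eq:T4}
X_j+4d_j=X_{j+1}+3d_{j+1}=:Y_j.
\end{equation}
By Vandermonde's formula,
\begin{equation}\label{eq:vdm}
\det(c(s),c(t),c(y))=(1+sty)(t-s)(y-s)(y-t).
\end{equation}
Differentiating in $y$, we obtain
$$
\det(c(s),c(t),c'(s))=-(1+s^2t)(t-s)^2,\qquad \det(c(s),c(t),c'(t))=(1+st^2)(t-s)^2.
$$
The numbers $1+t_jt_{j+1}^2$ equal $1,5,-7,1$, so $d_j,d_{j+1},d_{j+1}'$ form a basis. We define $\gamma_j$ by requiring $4d_j'-3\gamma_jd_{j+1}'\in\operatorname{span}\{d_j,d_{j+1}\}$. Then
$$
|\gamma_j|=\frac43\left|\frac{\alpha_j(1+t_j^2t_{j+1})}{\alpha_{j+1}(1+t_jt_{j+1}^2)}\right|,
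\qquad
|\gamma_1\gamma_2\gamma_3\gamma_4|=3\cdot\frac{32}{15}\cdot\frac47\cdot\frac29=\frac{256}{315}<1.
$$
Hence there are $w_j>0$ with $|\gamma_j|w_j<w_{j+1}$ for all $j$, for instance $(w_j)=(10,31,67,39)$.

\emph{Step 2: The cones.} For small $\delta>0$, let $C_j$ be the open cone generated by $d_j(i\delta w_j)$, $i\in\{-1,0,1\}$. These three vectors are independent by \eqref{eq:vdm}, since $t_j^3\neq-1$. The relative interior of the face of $C_{j+1}$ spanned by $d^\pm:=d_{j+1}(\pm\delta w_{j+1})$ is
$$
\{s'a+za':\ |z|<s'\delta w_{j+1}\},\qquad a:=\frac{d^++d^-}{2},\quad a':=\frac{d^+-d^-}{2\delta w_{j+1}}.
$$
Here $a=d_{j+1}+O(\delta^2)$ and $a'=d_{j+1}'+O(\delta^2)$. Let $\tau=i\delta w_j$. By \eqref{eq:T4}, the equation $X_j+sd_j(\tau)=X_{j+1}+s'a+za'$ reads
$$
(s-4)d_j(\tau)-(s'-3)a-za'=-4\tau d_j'+O(\delta^2).
$$
For small $\delta$ this linear system is uniformly invertible. Its solution satisfies
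$$
s=4+O(\delta),\qquad s'=3+O(\delta),\qquad z=3\gamma_j\tau+O(\delta^2).
$$
By the choice of the $w_j$ we have $|z|<s'\delta w_{j+1}$ for small $\delta$. So the ray $X_j+\R_+d_j(\tau)$ crosses a face of $X_{j+1}+C_{j+1}$ transversally at a relatively interior point. It therefore contains a point $Z_{j,i}=Y_j+O(\delta)$ of the open set $X_{j+1}+C_{j+1}$.

\emph{Step 3: The tetrahedra.} Let $\U_j$ be the interior of $\conv\{X_j,Z_{j,-1},Z_{j,0},Z_{j,1}\}$. By Step 2,
$$
Z_{j,i}-X_{j+1}=\sum_l\beta_l(Z_{j+1,l}-X_{j+1})\quad\text{with }\beta_l>0.
$$
The left-hand side is $3d_{j+1}+O(\delta)$, and each bracket on the right is $4d_{j+1}+O(\delta)$. Taking the scalar product with $d_{j+1}$ gives $\sum_l\beta_l=\frac34+O(\delta)<1$. Thus $Z_{j,i}\in\U_{j+1}$, and the claim follows by convexity.
\end{proof}

Let $\U:=\U_1\cup\dots\cup\U_4$. There is $c_0>0$ with the following property:
\begin{equation}\label{eq:segment}
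\text{for each }X\in\U\text{ there is }b\in\Lambda\text{ with }[X-b,X+b]\subset\U\text{ and }|b|\geq c_0\dist(X,\X).
\end{equation}
Indeed, the four faces from Lemma \ref{lem:tetra} form a compact subset of the bounded open set $\U$. In a fixed neighbourhood of them we may use a vector $b$ of fixed length. Any other $X\in\U_j$ has the form $X_j+\sum_i\beta_i(Z_{j,i}-X_j)$ with $\beta_i>0$ and $\sum_i\beta_i\leq1-c_1$, where $c_1>0$ is fixed. We then take $b=\frac12\min\{\beta_i,c_1\}(Z_{j,i}-X_j)$ for the largest $\beta_i$.

\subsection{Proof of Theorem \ref{thm:main}(ii)}
Fix $X_0\in\U\setminus\X$. Let $\mathcal{Z}$ be the set of all fields $z=X_0+\B\phi$ with $\phi\in C_c^\infty((0,1)^2)$ which take values in $\U$. We claim that for each $z\in\mathcal{Z}$ there are $z^k\in\mathcal{Z}$ with
\begin{equation}\label{eq:gain}
z^k\rightharpoonup z\text{ in }L^2,\qquad \liminf_{k\to\infty}\|z^k-z\|_{L^2}^2\geq\frac{c_0^2}{8}\int_{(0,1)^2}\dist^2(z,\X)\,dx.
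\end{equation}
By \eqref{eq:segment}, the continuity of $z$ and Vitali's covering theorem, there are finitely many disjoint closed discs $D_i\subset(0,1)^2$ and vectors $b_i=\beta_ic(s_i)$ such that $z+[-b_i,b_i]\subset\U$ on $D_i$ and $\sum_i|b_i|^2|D_i|\geq\frac12c_0^2\int\dist^2(z,\X)$. Take smooth cut-offs $0\leq\zeta_i\leq1$ supported in $D_i$ with $\int\zeta_i^2\geq\frac12|D_i|$, and set
$$
z^k:=z+\B\sum_i\beta_ik^{-3}\zeta_i\cos(k(x_1+s_ix_2))=z+\sum_ib_i\zeta_i\sin(k(x_1+s_ix_2))+O(k^{-1}).
$$
The error is uniform. Hence $z^k\in\mathcal{Z}$ for large $k$, and \eqref{eq:gain} holds.

Starting from $z_0=X_0$, we can now choose $z_{l+1}\in\mathcal{Z}$ such that
$$
\|z_{l+1}-z_l\|_{L^2}^2\geq\frac{c_0^2}{9}\int\dist^2(z_l,\X),\qquad |\langle z_{l+1}-z_l,z_i\rangle|\leq2^{-l}\quad\text{for all }i\leq l.
$$
For $m>l$ this gives $\|z_m-z_l\|_{L^2}^2=\|z_m\|_{L^2}^2-\|z_l\|_{L^2}^2+O(2^{-l})$. The bounded sequence $\|z_l\|_{L^2}$ therefore converges, and $(z_l)$ is a Cauchy sequence. Its limit $z$ takes values in $\X$. As its mean is $X_0\notin\X$, it is not constant.

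Write $z_l=X_0+\B\phi_l$ and extend $\phi_l$ periodically. By \eqref{eq:potential} and Korn's inequality on the torus, $v_{\phi_l}$ converges in $H^1_{loc}(\R^3)$ to some $v$. Then $u(x):=\mathcal{E}(X_0)x+v(x)$ satisfies $e(u)=\mathcal{E}(z)$. \qed

\section{Auxiliary Results in Fourier Space and the Rigidity of Three Wells}\label{sec:three}

From now on $\K$ is finite and incompatible, and $n=3$ unless stated otherwise. We write $\hat f(\xi)=\int fe^{-ix\cdot\xi}dx$ and call $\supp\hat f$ the \emph{spectrum} of $f$. Fourier multipliers are denoted by $m(D)$ and differential operators by $p(\p)$.

\subsection{Compatibility and a quadratic criterion}
For $b\in\Sym$ we define $\A(\xi)b\in\Sym$ by $x\cdot(\A(\xi)b)y=(\xi\times x)\cdot b(\xi\times y)$. For $\xi\neq0$, the equation $\A(\xi)b=0$ says that the bilinear form $b$ vanishes on the plane $\{x:\xi\cdot x=0\}$. This means that $b=a\odot\xi$ for some $a$, over $\R$ as well as over $\C$. Thus $\A(\p)e(u)=0$, which is Saint-Venant's condition. Moreover, incompatibility yields
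\begin{equation}\label{eq:det}
|\A(\xi)b|\gtrsim1\quad\text{for all }\xi\in S^2\text{ and }b\in(\K-\K)\setminus\{0\}.
\end{equation}
In other words, for each direction $\xi$ the components $\A(\xi)\chi$ determine $\chi$. This replaces the polynomial relation between the diagonal entries of the Tartar square in \cite{RT22}.

We localize by means of Leibniz' rule in the form
\begin{equation}\label{eq:leibniz}
p(\p)(\varphi f)=\varphi\,p(\p)f-\sum_{\gamma\neq0}\frac{(-1)^{|\gamma|}}{\gamma!}\,p^{(\gamma)}(\p)(f\p^\gamma\varphi),\qquad p^{(\gamma)}:=\p_\xi^\gamma p.
\end{equation}
The next lemma is a standard variant of Tartar's quadratic theorem \cite{T79}.

\begin{lem}\label{lem:quad}
Let $\A_1,\dots,\A_l$ be real homogeneous operators with constant coefficients, of orders $o_i\geq1$. Let $q$ be a quadratic form which is positive on $(\K-\K)\setminus\{0\}$. Assume that $q(b)\leq0$ whenever $\A_1(\xi)b=\dots=\A_l(\xi)b=0$ for some $\xi\in S^2$. If $\chi_k:\Omega\to\K$ and $\A_i(\p)\chi_k\to0$ in $H^{-o_i}_{loc}$ for all $i$, then a subsequence of $\chi_k$ converges in $L^2_{loc}$ to a constant.
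\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega)$, let $h$ be small, and set $f=\chi_k(\cdot+h)-\chi_k$ and $g=\varphi f$. Then $q(g)\geq2c|g|^2$ for some $c>0$. By compactness, $q(b)\leq c|b|^2+C\sum_i|\A_i(\xi)b|^2$ for all $b$ and all $\xi\in S^2$. Plancherel's theorem gives
$$
\|g\|_{L^2}\lesssim\|g\|_{H^{-1}}+\sum_i\|\A_i(\p)g\|_{H^{-o_i}}.
$$
Since $\|f\p^\gamma\varphi\|_{H^{-1}}\lesssim|h|$, \eqref{eq:leibniz} implies $\limsup_k\|g\|_{L^2}\lesssim|h|$. Averaging over $h\in B_r$, we see that $\chi_k$ is locally and asymptotically within $O(r)$ in $L^2$ of its mollification at scale $r$. Hence $(\chi_k)$ is precompact in $L^2_{loc}$. Every limit is $\K$-valued and belongs to $H^1_{loc}$, so it is constant.
\end{proof}

\begin{rmk}\label{rmk:2d}
If all differences of wells are singular matrices, then $\K$ is rigid. Indeed, the form $q=\operatorname{tr}\operatorname{cof}$ is non-positive on compatible matrices and positive on singular matrices which are not compatible. So Lemma \ref{lem:quad} applies to $\A$ and the constant sequence $\chi_k=\chi$. After adding a dummy variable, this covers the case $n=2$.
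\end{rmk}

\subsection{Localization in Fourier space}
We fix $\varphi\in C_c^\infty(B_2;[0,1])$ with $\varphi=1$ on $B_{3/2}$.

\begin{lem}\label{lem:loc}
Let $L\subset\Sym$ be a subspace, let $f=e(v)\in L^2(B_2;L)$ and $g=\varphi f$. Then
\begin{equation}\label{eq:locA}
\int|\xi|^{-2}|\A(\xi)\hat g|^2d\xi\lesssim\|f\|_{L^2(B_2)}^2.
\end{equation}
Moreover, the estimate
\begin{equation}\label{eq:locG}
\int_{\{\dist(\xi,\Gamma)\geq R\}}|\hat g|^2d\xi\lesssim R^{-2}\|f\|_{L^2(B_2)}^2,\qquad R\geq1,
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[(a)] $\dim L\leq2$, $\det\not\equiv0$ on $L$, and $\Gamma$ is a suitable finite union of lines through $0$ which depends only on $L$.
\item[(b)] $L$ is non-singular and $\Gamma=\{\xi\in\R^3:P(\xi)=0\}$. In this case also $P(\p)f=0$.
\end{itemize}
\end{lem}

\begin{proof}
The bound \eqref{eq:locA} is trivial on $\{|\xi|\leq1\}$ and follows from \eqref{eq:leibniz} on $\{|\xi|\geq1\}$. Next, let $p$ be a scalar homogeneous polynomial with $p(\p)f=0$. By \eqref{eq:leibniz}, we have $\|\hat g\|_{L^2(\Sigma)}\lesssim R^{-1}\|f\|_{L^2}$ for every set $\Sigma$ on which
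\begin{equation}\label{eq:ratio}
p\neq0\quad\text{and}\quad|p^{(\gamma)}|\lesssim R^{-1}|p|\ \text{ for all }\gamma\neq0.
\end{equation}

In case (b) we have $S_i:\nabla v=0$ for $i=1,2,3$. Cramer's rule gives $P(\p)v=0$ and hence $P(\p)f=0$. As $\nabla P\neq0$ on $\Gamma\setminus\{0\}$, we have $|P(\xi)|\gtrsim|\xi|^2\dist(\xi,\Gamma)$. Thus \eqref{eq:ratio} holds with $p=P$ where $\dist(\xi,\Gamma)\geq R$.

In case (a) the maximal minors of $\A(\p)|_L$ annihilate $f$. If $\xi\in\C^3\setminus\{0\}$ is a common zero of these minors, then $L\otimes\C$ contains a non-zero matrix $a\odot\xi$. Up to multiples, $L\otimes\C$ contains at most three singular matrices, and each of them has at most two factors $\xi$. The common zeros thus lie in finitely many complex lines $Z_\alpha$. After adding a line, we may assume that one of them contains a non-zero real vector. Let $\Gamma:=\R^3\cap\bigcup_\alpha Z_\alpha$.

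Each $Z_\alpha$ is the zero set of two linear forms. Choose one of the two for each $\alpha$. By Hilbert's Nullstellensatz, a power $p$ of the product of the chosen forms satisfies $p(\p)f=0$. If $\xi\in\R^3$ and $\dist(\xi,\Gamma)\geq R$, then $\dist(\xi,Z_\alpha)\gtrsim R$ for all $\alpha$; here we use that $\dist(\xi,Z_\alpha)\gtrsim|\xi|$ if $Z_\alpha\cap\R^3=\{0\}$. For one of the finitely many choices, all linear factors of $p$ therefore have modulus $\gtrsim R$ at $\xi$. This gives \eqref{eq:ratio}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
Let first $n=3$ and $L=\operatorname{span}(\K-\K)$. By Remark \ref{rmk:2d} we may assume that we are in case (a) of Lemma \ref{lem:loc}. Write $\Gamma=\bigcup_\alpha\R\xi_\alpha$ with distinct lines and $|\xi_\alpha|=1$. Suppose that $\chi$ is a non-constant solution.

\emph{Step 1: A difference with small support.} There is a ball $B$, of radius $r_0$, such that $3B\subset\Omega$ and $\chi$ is not constant on $B$. The sets $E_h=\{\chi(\cdot+h)\neq\chi\}$ satisfy $|E_h\cap2B|\to0$ as $h\to0$, while $|E_h\cap B|>0$ for some arbitrarily small $h$. Given $\epsilon\in(0,1)$, take such an $h$, a density point $x\in B$ of $E_h$, and the largest $r\leq r_0$ with $|E_h\cap B_r(x)|\geq\epsilon r^3$. If $h$ is small enough, then $r<r_0/2$. Rescaling $\chi(\cdot+h)-\chi$, we obtain a strain $f:B_2\to\K-\K$ such that $E=\{f\neq0\}$ satisfies
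$$
|E\cap B_1|=\epsilon,\qquad|E\cap B_2|\leq8\epsilon.
$$

\emph{Step 2: Decomposition.} Let $g=\varphi f$ and let $R$ be large. Set $g_\alpha:=1_{\Sigma_\alpha}(D)g$, where
$$
\Sigma_\alpha:=\{\xi:\ \dist(\xi,\R\xi_\alpha)\leq R,\ R^2\leq|\xi|\leq R'\}.
$$
These sets are disjoint. On $\Sigma_\alpha$ we have $|\A(\xi_\alpha)-|\xi|^{-2}\A(\xi)|\lesssim R^{-1}$. Let $g_0:=g-\sum_\alpha g_\alpha$. If $R'$ is large enough, Lemma \ref{lem:loc} and the bound $|\hat g|\lesssim\epsilon$ give
\begin{equation}\label{eq:errors}
\|g_0\|_{L^2}^2+\sum_\alpha\|\A(\xi_\alpha)g_\alpha\|_{L^2}^2\lesssim R^{-2}\epsilon+R^6\epsilon^2.
\end{equation}

\emph{Step 3: Minkowski sums.} The Fourier transform of $|g_\alpha|^2$ is bounded by $C\epsilon$ and supported in $\Sigma_\alpha-\Sigma_\alpha$. This set lies in the tube of radius $2R$ around $\R\xi_\alpha$. Two different tubes intersect in a set of volume $O(R^3)$. By Plancherel's theorem,
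\begin{equation}\label{eq:bilinear}
\int|g_\alpha|^2|g_\beta|^2dx\lesssim R^3\epsilon^2\quad\text{for }\alpha\neq\beta.
\end{equation}
At a point of $E\cap B_1$, let $\alpha$ be an index for which $|g_\alpha|$ is largest. By \eqref{eq:det},
$$
1\lesssim|\A(\xi_\alpha)g|\lesssim|g_0|+|\A(\xi_\alpha)g_\alpha|+\sum_{\beta\neq\alpha}|g_\alpha|^{\frac12}|g_\beta|^{\frac12}.
$$
Chebyshev's inequality, \eqref{eq:errors} and \eqref{eq:bilinear} now yield $\epsilon\lesssim R^{-2}\epsilon+R^6\epsilon^2$. This fails if $R$ is large and then $\epsilon$ is small.

\emph{Step 4: Higher dimensions.} Let $n>3$. A symmetric form which is not compatible either has rank at least three or is semidefinite of rank two. Its restriction to a generic three-dimensional subspace $V\subset\R^n$ is then non-degenerate or semidefinite of rank two, respectively. So for generic $V$ the restricted wells are distinct and form an incompatible set in a two-dimensional affine space. On almost every slice of a ball parallel to $V$, the $V$-component of $u$ solves the restricted inclusion. Hence $\chi$ is constant on these slices, and $\p_v\chi=0$ for $v\in V$. As such subspaces $V$ span $\R^n$, the solution is constant. \qed

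\section{A Bootstrap Argument for Curved Cones and the Proof of Theorem \ref{thm:generic}}\label{sec:boot}

In this section $L$ is non-singular and $\Gamma=\{P=0\}\subset\R^3$. After subtracting a linear map from $u$, we may assume that $\K\subset L$. By Lemma \ref{lem:loc}, every solution then satisfies $P(\p)\chi=0$. We denote by $M$ the uncentred Hardy--Littlewood maximal operator.

\subsection{Gaining an equation}
For $\nu\in S^2$ let $P_\nu(\xi):=\nu\cdot\nabla P(\xi)$. This quadratic form vanishes at $\xi\in\Gamma\setminus\{0\}$ if and only if $\nu$ is tangent to $\Gamma$ at $\xi$.

Let $\NN\subset S^2$ be finite and let $\K'\subset\K$. An \emph{$(\NN,\K')$-sequence} is a sequence of solutions $\chi_k:B_{R_k}\to\K$ with $R_k\to\infty$ such that
\begin{itemize}
\item $P_\eta(\p)\chi_k\to0$ in $H^{-2}_{loc}(\R^3)$ for all $\eta\in\NN$,
\item $1_{\{\chi_k=A\}}$ converges weakly$^*$ to some $\theta_A$ for each $A\in\K$, and $\theta_A\equiv0$ for $A\notin\K'$.
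\end{itemize}
The sequence is \emph{non-trivial} if no $\theta_A$ is identically one. By taking Newtonian potentials after a cut-off, we see that the first condition holds if and only if on each ball $P_\eta(\p)\chi_k=\Delta h_{\eta,k}$ with $h_{\eta,k}\to0$ in $L^2$. This identity is preserved when $\chi_k$ and $h_{\eta,k}$ are composed with a dilation. On a given ball we call
$$
\omega_k:=\sum_{\eta\in\NN}|h_{\eta,k}|^2+1_{\{\chi_k\notin\K'\}}
$$
the \emph{error density}, and we extend it by zero. It tends to zero in $L^1$.

The following proposition is the step of our iteration.

\begin{prop}\label{prop:step}
Assume that there is a non-trivial $(\NN,\K')$-sequence, and let $A\in\K'$ be a well with $\theta_A\not\equiv0$. Then there are $\nu\in S^2$ and a non-trivial $(\NN\cup\{\nu\},\K')$-sequence, where
\begin{equation}\label{eq:nu}
\A(\nu)b=0\quad\text{for some }b\in\conv\{A'-A:\ A'\in\K'\setminus\{A\}\}.
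\end{equation}
\end{prop}

The strategy is as follows. We first zoom into a region where the phase $A$ dominates. Either the other phases are confined to a half-space, or they occupy a sparse set (Lemma \ref{lem:dich}). In the second case we split $\chi-A$ into pieces with spectra near narrow sectors of $\Gamma$. The squared modulus of a piece has its spectrum in the Minkowski difference of the sector with itself, which is a thin wedge around a tangent plane. Such densities can concentrate at the same place only if their wedges share a direction $\nu$ (Lemma \ref{lem:conc}). The sectors which are not tangent to $\nu$ are therefore locally absent, and this is the new equation. Condition \eqref{eq:nu} will allow us to choose $A$ in such a way that $\nu$ is indeed a new direction.

\subsection{Two preliminary results}
In the setting of Proposition \ref{prop:step}, let $\mathcal{D}$ be the set of the functions $\rho=1-\theta_A$ generated by all $(\NN,\K')$-sequences. This set is invariant under translations and dilations. By a diagonal argument it is closed under weak$^*$ limits of sequences.

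\begin{lem}\label{lem:dich}
Under the assumptions of Proposition \ref{prop:step}, at least one of the following holds.
\begin{itemize}
\item[(a)] There is $\rho\in\mathcal{D}$, $\rho\not\equiv0$, which vanishes on a half-space.
\item[(b)] There are $\rho\in\mathcal{D}$ with $\fint_{B_1}\rho$ arbitrarily small and $\fint_{B_2}\rho<2\fint_{B_1}\rho$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1.} We show that for each sufficiently small $a>0$ there is $\rho\in\mathcal{D}$ with $\fint_{B_1}\rho=a$. For the given sequence, choose a ball $B_R$ with $0<\fint_{B_R}\theta_A<1$, and consider the error densities on $B_{4R}$. By the weak $(1,1)$ bound for $M$, there are density points $x_k\in B_R$ of $\{\chi_k=A\}$ with $M\omega_k(x_k)\to0$. If $a$ is small and $k$ is large, the volume fraction of $\{\chi_k\neq A\}$ in $B_{2R}(x_k)$ exceeds $a$. So it equals $a$ in $B_{r_k}(x_k)$ for some $r_k\in(0,2R)$.

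We may assume that $x_k\to x$ and $r_k\to r$. If $r>0$, then $1-\theta_A(x+r\,\cdot)$ is the desired function. If $r=0$, the bound on $M\omega_k(x_k)$ shows that a subsequence of $\chi_k(x_k+r_k\,\cdot)$ is an $(\NN,\K')$-sequence, and it generates the desired function.

\emph{Step 2.} Suppose that (b) fails. By invariance, there is a small $a>0$ such that for all $\rho\in\mathcal{D}$ and all balls $B$,
$$
\fint_B\rho\leq a\quad\Longrightarrow\quad\fint_B\rho\leq\frac12\fint_{2B}\rho.
$$
If $\fint_{B_r(x)}\rho\leq a/8$, induction gives $\fint_{B_{2^{-i}r}(x)}\rho\leq2^{-i}a/8$ for all $i$. Applying this at Lebesgue points, we obtain
\begin{equation}\label{eq:clean}
\fint_{B_r(y)}\rho\leq\frac{a}{64}\quad\Longrightarrow\quad\rho=0\text{ a.e. in }B_{r/2}(y).
\end{equation}
By Step 1 there is thus $\rho\in\mathcal{D}$, $\rho\not\equiv0$, which vanishes on $B_{1/2}$. Let $y$ be a point of $\supp\rho$ closest to the origin. By \eqref{eq:clean}, $\fint_{B_r(y)}\rho>a/64$ for all $r>0$. Any weak$^*$ limit of $\rho(y+r\,\cdot)$ as $r\to0$ therefore satisfies (a).
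\end{proof}

The second lemma does not involve $\K$. Let $m\in C^\infty(\R^3\setminus\{0\};\R^{l\times d})$ be positively homogeneous of degree zero, and let $\Lambda_m:=\bigcup_{\xi\in S^2}\ker m(\xi)\subset\R^d$.

\begin{lem}\label{lem:conc}
For $\delta\in(0,1)$ and $C_0>0$ there is $\epsilon_0=\epsilon_0(m,\delta,C_0)>0$ with the following property. Let $0<\epsilon<\epsilon_0$ and let $U\in L^1(\R^3;\R^d)$ satisfy
\begin{equation}\label{eq:conc-ass}
\|U\|_{L^1}\leq C_0\epsilon,\qquad\int|\xi|^2|m(\xi)\hat U|^2d\xi\leq C_0\epsilon.
\end{equation}
Then there is a countable family of disjoint cubes $Q$ of diameter at most $\delta$ with
\begin{equation}\label{eq:conc1}
\dist\Big(\int_QU,\ \Lambda_m\Big)\leq\delta\int_Q|U|,
\end{equation}
such that every point $x$ of $\{|U|\geq1\}$, outside a set of measure $\delta\epsilon$, lies in one of these cubes and satisfies
\begin{equation}\label{eq:conc2}
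\int_Q|U|\leq\delta\dist(x,\p Q)^3.
\end{equation}
\end{lem}

\begin{proof}
Write $\sigma=|U|$, $\sigma(Q)=\int_Q\sigma$ and $U=F\sigma$ with $|F|\leq1$. Let $\kappa>0$ be small with $1/\kappa$ an integer. Implicit constants may depend on $m,\delta,C_0$, but not on $\kappa$ or $\epsilon$. We take $\epsilon$ small depending on $\kappa$.

\emph{Step 1: Choice of the cubes.} For $1\leq i\leq\kappa^{-2}+1$ let $\lambda_i=\kappa^{8i}$ and $\Omega_i=\{M\sigma>\lambda_i\}$. These open sets increase with $i$, contain almost all of $\{\sigma\geq1\}$, and satisfy $|\Omega_i|\lesssim\epsilon/\lambda_i$. Consider the dyadic grid translated by $y\in[0,1)^3$. Let $\W_i$ be the Whitney partition of $\Omega_i$ into the maximal dyadic cubes $Q$ with $3Q\subset\Omega_i$. For $Q\in\W_i$ with side length $\ell(Q)$, for $x\in Q$ and for $a\geq1$, we have
\begin{equation}\label{eq:whitney}
\ell(Q)\sim\dist(x,\Omega_i^c),\qquad\ell(Q)^3\lesssim\epsilon/\lambda_i,\qquad\fint_{aQ}\sigma\lesssim\lambda_i.
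\end{equation}
In particular, all these cubes have diameter at most $\delta$. Let $Q^\circ:=\{x\in Q:\dist(x,\p Q)\geq2\kappa\ell(Q)\}$. For fixed $x\in\Omega_i$, the side length of the cube containing $x$ lies in a set of $O(1)$ values which does not depend on $y$. Hence $x\notin\bigcup_{\W_i}Q^\circ$ only for a set of translations $y$ of measure $O(\kappa)$.

Let $F_i$ be equal to $\sigma(Q)^{-1}\int_QU$ on each $Q\in\W_i$ with $\sigma(Q)>0$, and equal to $F$ elsewhere. Every cube of $\W_i$ lies in a cube of $\W_{i+1}$. So the $F_i$ are conditional expectations of $F$, for the measure $\sigma\,dx$, along a decreasing filtration. By orthogonality, $\sum_i\int|F_i-F_{i+1}|^2\sigma\lesssim\epsilon$. Averaging over $y$ and over $i\leq\kappa^{-2}$, and using the Cauchy--Schwarz inequality, we find $y$ and $i$ such that
\begin{equation}\label{eq:pigeon}
\int|F_i-F_{i+1}|\sigma+\sum_{Q\in\W_{i+1}}\sigma(Q\setminus Q^\circ)\lesssim\kappa\epsilon.
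\end{equation}
Our family consists of the cubes $Q\in\W_{i+1}$ which satisfy \eqref{eq:conc1}. We call the other cubes of $\W_{i+1}$ \emph{bad}. By \eqref{eq:whitney}, condition \eqref{eq:conc2} holds for all $x\in Q^\circ$ if $\kappa$ is small. It remains to prove that
\begin{equation}\label{eq:goal}
\sum_{Q\text{ bad}}|\{\sigma\geq1\}\cap Q^\circ|\lesssim\kappa\epsilon.
\end{equation}

\emph{Step 2: Inverting the multiplier.} Fix a finite $\kappa$-net in the compact set $\{b:|b|\leq1,\ \dist(b,\Lambda_m)\geq\delta\}$. For each bad cube $Q$, choose $b=b_Q$ in the net with $|b-F_{i+1}|\leq\kappa$ on $Q$. We have $|m(\xi)b|\gtrsim1$. Thus $m_b:=|mb|^{-2}(mb)^Tm$ is a smooth multiplier of degree zero with $m_bb=1$, and its derivatives on $S^2$ are bounded independently of $b$. Consequently,
\begin{equation}\label{eq:invert}
\sigma=m_b(D)V+h_b,\qquad V:=b\sigma-U,\qquad h_b:=m_b(D)U,\qquad\|\nabla h_b\|_{L^2}^2\lesssim\epsilon.
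\end{equation}

Let $\Phi_t=t^{-3}\Phi(\cdot/t)$, where $\Phi\in C_c^\infty(B_2)$ is non-negative, has integral one and is positive on $\overline{B_1}$. The kernels $k_t:=m_b(D)\Phi_t$ satisfy the standard bounds
\begin{equation}\label{eq:kernel}
|\nabla k_t(x)|\lesssim|x|^{-4},\qquad|k_t(x)-k_s(x)|\lesssim s|x|^{-4}\quad\text{if }t\leq s\leq|x|/4.
\end{equation}
The operator $T_bW:=\sup_{t>0}|k_t*W|\lesssim M(m_b(D)W)$ is bounded on $L^2$. By the first bound in \eqref{eq:kernel} and the Calder\'on--Zygmund theorem for vector-valued kernels \cite[Chapter I]{S93}, it is of weak type $(1,1)$. The same bound gives
\begin{equation}\label{eq:atom}
\int_{\R^3\setminus\kappa^{-1}Q'}T_bW\lesssim\kappa\|W\|_{L^1}\quad\text{if }W\text{ is supported in a cube }Q'\text{ and }\int W=0.
\end{equation}

\emph{Step 3: An intermediate level.} Set $\lambda:=\kappa^4\lambda_i=\kappa^{-4}\lambda_{i+1}$. Let $Q$ be bad and $s:=\kappa\ell(Q)/4$. Consider the maximal dyadic cubes $Q''\subset Q$ with $\fint_{Q''}\sigma>\lambda$. By \eqref{eq:whitney}, $\ell(Q'')\lesssim\kappa^{4/3}\ell(Q)$. For small $\kappa$ it follows that $\operatorname{diam}Q''\leq s$ and $\sigma(Q'')\leq8\lambda|Q''|$. Let $H_Q$ be the union of those $Q''$ which meet $Q^\circ$. Then
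\begin{equation}\label{eq:lower}
|\{\sigma\geq1\}\cap Q^\circ|\leq\sigma(H_Q)\leq8\lambda|H_Q|.
\end{equation}
Each $x\in H_Q$ satisfies $\dist(x,\p Q)\geq4s$, and $\Phi_t*\sigma(x)\gtrsim\lambda$ for $t=\operatorname{diam}Q''\leq s$. By \eqref{eq:invert},
$$
\Phi_t*\sigma=\Phi_s*\sigma+(k_t-k_s)*(V1_{Q^c})+(k_t-k_s)*(V1_Q)+(\Phi_t-\Phi_s)*h_b.
$$
By \eqref{eq:whitney}, \eqref{eq:kernel} and $|V|\leq2\sigma$, the first two terms are $O(\kappa^{-3}\lambda_{i+1})=O(\kappa\lambda)$ at $x$. They can be absorbed, and we arrive at
\begin{equation}\label{eq:pointwise}
\lambda\lesssim T_b(V1_Q)+\ell(Q)\,M(\nabla h_b)\quad\text{on }H_Q.
\end{equation}

\emph{Step 4: Conclusion.} We decompose
$$
V1_Q=(b-F_i)\sigma1_Q+\sum_{Q'\in\W_i,\ Q'\subset Q}(F_i-F)\sigma1_{Q'}.
$$
The terms of the last sum have integral zero. We use the weak type bound for the first term, and \eqref{eq:atom} outside the cubes $\kappa^{-1}Q'$ for the sum. Then \eqref{eq:pointwise} gives
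$$
\lambda|H_Q|\lesssim\int_Q|b-F_i|\sigma+\lambda\kappa^{-3}|\Omega_i\cap Q|+\kappa\sigma(Q)+\frac{\ell(Q)^2}{\lambda}\int_QM(\nabla h_b)^2.
$$
We sum over the bad cubes. By \eqref{eq:pigeon} and $\lambda|\Omega_i|\lesssim\kappa^4\epsilon$, the first three terms contribute $O(\kappa\epsilon)$. Since $b$ ranges over a finite net, \eqref{eq:whitney} and \eqref{eq:invert} bound the last contribution by $C(\kappa)\epsilon^{5/3}$. Together with \eqref{eq:lower}, this proves \eqref{eq:goal} for small $\epsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}
After translating and scaling $\K$, we may assume that $A=0$ and that all other wells have norm at least one. We treat the two cases of Lemma \ref{lem:dich} separately.

\medskip
\emph{Case (a).} Let $(\chi_k)$ generate a function $\rho\not\equiv0$ which vanishes on $\{x\cdot\nu<0\}$. This sequence is non-trivial. Its weak$^*$ limit $\bar\chi=\sum_{A'}\theta_{A'}A'$ is bounded, vanishes on the same half-space, and satisfies $\A(\p)\bar\chi=0$ and $P(\p)\bar\chi=0$.

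We claim that $\bar\chi$ depends only on $x\cdot\nu$. Let $\xi'\in\nu^\perp\setminus\{0\}$. A non-singular cubic has no linear factor, so $s\mapsto P(\xi'+s\nu)$ is not identically zero. Hence $P$ has no zero on $O+I\nu$, for some neighbourhood $O\subset\nu^\perp$ of $\xi'$ and some open interval $I$. Convolve $\bar\chi$, in the variables of $\nu^\perp$, with a Schwartz function whose spectrum is a compact subset of $O$. On each line parallel to $\nu$, the result is a bounded function which is supported in a half-line and whose Fourier transform vanishes on $I$. This Fourier transform is the boundary value of a holomorphic function on a half-plane, so it vanishes identically. Thus the spectrum of $\bar\chi$ lies in $\R\nu$. As $\bar\chi$ is bounded, the claim follows.

The two equations now say that $\A(\nu)\bar\chi$ and $P(\nu)\bar\chi$ are polynomials in $x\cdot\nu$. They vanish on a half-space, hence everywhere. This gives \eqref{eq:nu} with $b=\bar\chi(x)/\rho(x)$, for almost any $x$ with $\rho(x)>0$. Since $P_\nu(\nu)=3P(\nu)$, it also gives $P_\nu(\p)\bar\chi=0$.

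For $f_k:=\chi_k-\bar\chi$ we use the propagation theorem for H-measures \cite{T90,G91,B97} in the following form. If $f_k\rightharpoonup0$ in $L^2_{loc}(\R^3)$, then along a subsequence there is a non-negative Radon measure $\mathfrak{m}$ on $\R^3\times S^2$ with
$$
\lim_{k\to\infty}\int a\Big(\frac{\xi}{|\xi|}\Big)|\widehat{\zeta f_k}|^2d\xi=\int|\zeta(x)|^2a(\xi)\,d\mathfrak{m}\quad\text{for all }\zeta\in C_c^\infty(\R^3),\ a\in C(S^2).
$$
If moreover $P(\p)f_k=0$ for a real homogeneous polynomial $P$, then $\mathfrak{m}$ is invariant under the flow $(x,\xi)\mapsto(x+s\nabla P(\xi),\xi)$.

In our situation $f_k\to0$ strongly on compact subsets of $\{x\cdot\nu<0\}$, so $\mathfrak{m}$ vanishes over this half-space. Every orbit with $P_\nu(\xi)\neq0$ enters it. Hence $\mathfrak{m}$ is supported in $\{P_\nu(\xi)=0\}$. This implies $P_\nu(\p)\chi_k=P_\nu(\p)f_k\to0$ in $H^{-2}_{loc}$, as required.

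\medskip
\emph{Case (b).} Let $\mu>0$ be small and let $\epsilon$ be small depending on $\mu$. Implicit constants depend on neither parameter. Take a function $\rho$ as in (b) and a sufficiently late member of a sequence which generates it. This gives, for some arbitrarily small $\epsilon$, a solution $\chi$ on $B_2$ with error density $\omega$ such that $E=\{\chi\neq0\}$ satisfies
$$
|E\cap B_1|=\epsilon,\qquad|E\cap B_2|\leq16\epsilon,\qquad\int_{B_2}\omega\leq\mu\epsilon.
$$

\emph{Step 1: Decomposition into sectors.} Cut the smooth compact curve $\Gamma\cap S^2$ into $O(1/\mu)$ arcs of length at most $\mu$. Let $\Gamma_\alpha$ be the closed one-sided cones over these arcs. Let $w(\xi):=|\xi|^{-2}\nabla P(\xi)$, and let $w_\alpha$ be the value of $w$ at some point of the $\alpha$-th arc. We partition $\{\dist(\xi,\Gamma)\leq\mu^{-1},\ |\xi|\geq\mu^{-2}\}$ into measurable sets $\Sigma_\alpha\subset\{\dist(\xi,\Gamma_\alpha)\leq\mu^{-1}\}$ and define
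$$
g:=\varphi\chi,\qquad g_\alpha:=1_{\Sigma_\alpha}(D)g,\qquad g_*:=w(D)g-\sum_\alpha w_\alpha\otimes g_\alpha.
$$
On $\Sigma_\alpha$ we have $|w-w_\alpha|\lesssim\mu$. Together with \eqref{eq:locG} and $|\hat g|\lesssim\epsilon$, this yields
\begin{equation}\label{eq:rest}
\|g_*\|_{L^2}^2\lesssim\mu^2\epsilon+\mu^{-6}\epsilon^2\lesssim\mu^2\epsilon.
\end{equation}

\emph{Step 2: Minkowski sums.} Two points $\xi,\xi'\in\Gamma_\alpha$ can be joined in $\Gamma_\alpha$ by a path of length $O(|\xi-\xi'|)$. This path is orthogonal to $w$, so $|w_\alpha\cdot(\xi-\xi')|\lesssim\mu|\xi-\xi'|$. The spectrum of $|g_\alpha|^2$ therefore lies in
$$
\overline{\Sigma_\alpha-\Sigma_\alpha}\subset\{\xi:\ |w_\alpha\cdot\xi|\leq C_1(\mu|\xi|+\mu^{-1})\},
$$
where $C_1$ depends only on $P$. Let $m_\alpha$ be a smooth multiplier of degree zero with values in $[0,1]$ whose zero set is the wedge $\{|w_\alpha\cdot\xi|\leq2C_1\mu|\xi|\}$. Then $m_\alpha\widehat{|g_\alpha|^2}$ is bounded by $C\epsilon$ and vanishes for $|\xi|>\mu^{-2}$. We set
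$$
U:=\big(g,(|g_\alpha|^2)_\alpha\big),\qquad m(\xi)\big(b,(\beta_\alpha)_\alpha\big):=\big(|\xi|^{-2}\A(\xi)b,\ (m_\alpha(\xi)\beta_\alpha)_\alpha\big).
$$
The multiplier $m$ does not depend on $\epsilon$. By \eqref{eq:locA} and the orthogonality of the $g_\alpha$, the bounds \eqref{eq:conc-ass} hold for small $\epsilon$ with a constant $C_0$ which is independent of $\mu$. We apply Lemma \ref{lem:conc} with $\delta=\mu^3$.

\emph{Step 3: The new equation on a cube.} We have $|U|\geq1$ on $E\cap B_{3/2}$. Let $G$ be the set of points of $E\cap B_1$ which lie in one of the cubes and satisfy \eqref{eq:conc2}. Then $|G|\geq\epsilon/2$. The cubes are disjoint, so by \eqref{eq:rest} one of them satisfies $|G\cap Q|>0$ and
\begin{equation}\label{eq:goodcube}
\int_Q|U|+\mu^{-1}\int_Q(|g_*|^2+\omega)\lesssim|G\cap Q|.
\end{equation}
This cube lies in $B_{3/2}$, where $g=\chi$. By \eqref{eq:conc1} there is $\nu\in S^2$ such that
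\begin{equation}\label{eq:inactive}
\Big|\A(\nu)\int_Q\chi\Big|\lesssim\mu^3|G\cap Q|,\qquad\int_Q|g_\alpha|^2\lesssim\mu^3|G\cap Q|\quad\text{if }|w_\alpha\cdot\nu|>2C_1\mu.
\end{equation}
Let $b_\mu$ be the mean of $\chi$ over $E\cap Q$. By \eqref{eq:goodcube} and \eqref{eq:inactive},
\begin{equation}\label{eq:bmu}
|\A(\nu)b_\mu|+\dist\big(b_\mu,\conv(\K'\setminus\{0\})\big)\lesssim\mu.
\end{equation}
The function
$$
h:=\nu\cdot w(D)g=\sum_\alpha(\nu\cdot w_\alpha)g_\alpha+\nu\cdot g_*
$$
satisfies $P_\nu(\p)\chi=\Delta h$ in $Q$. We apply the Cauchy--Schwarz inequality to the $O(1/\mu)$ terms of the sum. For the indices with $|w_\alpha\cdot\nu|\leq2C_1\mu$ we use $\sum_\alpha|g_\alpha|^2\lesssim\mu^{-1/2}|U|$, and for the others we use \eqref{eq:inactive}. With \eqref{eq:goodcube}, we obtain
\begin{equation}\label{eq:newerror}
\int_Q(|h|^2+\omega)\lesssim\big(\mu^{-1}\cdot\mu^{2}\cdot\mu^{-\frac12}+\mu^{-2}\cdot\mu^3+\mu\big)|G\cap Q|\lesssim\mu^{\frac12}|G\cap Q|.
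\end{equation}

\emph{Step 4: Blow-up.} By \eqref{eq:newerror} and the weak $(1,1)$ bound, there is a density point $x\in G\cap Q$ of $E$ with
$$
M\big((|h|^2+\omega)1_Q\big)(x)\lesssim\mu^{\frac12}.
$$
Let $r_0=\dist(x,\p Q)$. By \eqref{eq:conc2} we have $|E\cap Q|\leq(\mu r_0)^3<\frac12|B_{\mu r_0}|$. Hence there is $r<\mu r_0$ such that $E$ fills exactly half of $B_r(x)$. The rescaled solution $\chi(x+r\,\cdot)$ is defined on $B_{1/\mu}$ and vanishes on exactly half of $B_1$. Its error density for $\NN\cup\{\nu\}$ has mean $O(\mu^{1/2})$ on every ball $B_R$ with $R\leq1/\mu$.

We finally let $\mu\to0$ along a sequence for which $\nu=\nu_\mu$, $b_\mu$ and the phase indicators converge. Since $P_\nu$ is linear in $\nu$ and the solutions are uniformly bounded, we obtain a non-trivial $(\NN\cup\{\nu\},\K')$-sequence for the limit $\nu$. Condition \eqref{eq:nu} follows from \eqref{eq:bmu}. \qed

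\subsection{Iteration and proof of Theorem \ref{thm:generic}}
Suppose that $\chi$ is a non-constant solution. Then there are a ball $B\Subset\Omega$ and a well $A$ such that both $\{\chi=A\}$ and its complement have positive measure in $B$. Join a density point of the first set to one of the second by a segment. For every small $r$, some ball of radius $r$ centred on this segment is filled exactly to one half by $\{\chi=A\}$. Rescaling these balls, we obtain a non-trivial $(\emptyset,\K)$-sequence.

\emph{First iteration.} Proposition \ref{prop:step} gives $\eta\in S^2$ and a non-trivial $(\{\eta\},\K)$-sequence. Let $\K'$ be the set of wells with $\theta_A\not\equiv0$ for this sequence. It is then an $(\{\eta\},\K')$-sequence.

\emph{Second iteration.} By \eqref{eq:det}, the map $\A(\eta)$ is injective on $\K'$. Choose $A\in\K'$ such that $\A(\eta)A$ is an extreme point of $\conv(\A(\eta)\K')$. Then $\A(\eta)b\neq0$ for all $b\in\conv\{A'-A:A'\in\K'\setminus\{A\}\}$. Proposition \ref{prop:step} now gives a non-trivial $(\{\eta,\nu\},\K')$-sequence $(\chi_k)$, and \eqref{eq:nu} forces $\nu\neq\pm\eta$.

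\emph{Conclusion.} If $\xi\in S^2$ is a common zero of $P$, $P_\eta$ and $P_\nu$, then the tangent plane of $\Gamma$ at $\xi$ is $\operatorname{span}\{\eta,\nu\}$. So $\xi$ is a multiple root of the restriction of $P$ to this plane. The restriction is a non-zero binary cubic and has at most one multiple root. Hence all real common zeros lie on a single line $\R\xi_0$ with $\xi_0\in S^2$.

We apply Lemma \ref{lem:quad} to the operators $\A,P,P_\eta,P_\nu$ and the form $q(b)=|\A(\xi_0)b|^2$. This form is positive on $(\K-\K)\setminus\{0\}$ by \eqref{eq:det}. On every ball, a subsequence of $\chi_k$ thus converges strongly to a constant. This contradicts non-triviality, and so $\K$ is rigid.

It remains to justify the last assertion of Theorem \ref{thm:generic}. Let $L=\operatorname{span}\{A_i-A_1\}$. The coefficients of $P$ are linear in the Pl\"ucker coordinates of $L^\perp$, and these can be taken to be polynomials in the entries of $A_1,\dots,A_4$ which vanish if $\dim L<3$. Non-singularity means that the discriminant of $P$ does not vanish. This discriminant is not identically zero. Indeed, $S_1=e_1\otimes e_1-2e_2\odot e_3$ and its cyclic permutations give the non-singular cubic
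$$
P(\xi)=-(\xi_1^3+\xi_2^3+\xi_3^3+\xi_1\xi_2\xi_3).
$$
The exceptional set can thus be taken to be the zero set of the product of the discriminant with $\prod_{i<j}\det(A_i-A_j)$. \qed

\begin{thebibliography}{BFJK94}
\bibitem[AA26]{AA26} A. Arroyo-Rabasa and A. Aussedat. Quantified rigidity of $\mathcal{A}$-free Young measure concentrations. arXiv:2606.16762, 2026.
\bibitem[BJ87]{BJ87} J. M. Ball and R. D. James. Fine phase mixtures as minimizers of energy. \emph{Arch. Ration. Mech. Anal.} 100, 1987.
\bibitem[BFJK94]{BFJK94} K. Bhattacharya, N. B. Firoozye, R. D. James and R. V. Kohn. Restrictions on microstructure. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 124, 1994.
\bibitem[Buc26]{B26} I. Buchowiec. A simplified proof of rigidity for the four gradient problem. arXiv:2611.38205, 2026.
\bibitem[Bur97]{B97} N. Burq. Mesures semi-classiques et mesures de d\'efaut. \emph{Ast\'erisque} 245, 1997.
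\bibitem[CS13]{CS13} I. V. Chenchiah and A. Schl\"omerkemper. Non-laminate microstructures in monoclinic-I martensite. \emph{Arch. Ration. Mech. Anal.} 207, 2013.
\bibitem[CK02]{CK02} M. Chleb\'ik and B. Kirchheim. Rigidity for the four gradient problem. \emph{J. Reine Angew. Math.} 551, 2002.
\bibitem[DS09]{DS09} C. De Lellis and L. Sz\'ekelyhidi Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170, 2009.
\bibitem[DPR18]{DPR18} G. De Philippis, L. Palmieri and F. Rindler. On the two-state problem for general differential operators. \emph{Nonlinear Anal.} 177, 2018.
\bibitem[DR16]{DR16} G. De Philippis and F. Rindler. On the structure of $\mathcal{A}$-free measures and applications. \emph{Ann. of Math.} 184, 2016.
\bibitem[FS18]{FS18} C. F\"orster and L. Sz\'ekelyhidi Jr. $T_5$-configurations and non-rigid sets of matrices. \emph{Calc. Var. Partial Differential Equations} 57, 2018.
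\bibitem[GR]{GR} L. Gennaioli and F. Rindler. Concentration phenomena and the vanishing mass conjecture. Preprint.
\bibitem[G\'er91]{G91} P. G\'erard. Microlocal defect measures. \emph{Comm. Partial Differential Equations} 16, 1991.
\bibitem[IKRTZ]{IKRTZ} R. Indergand, D. Kochmann, A. R\"uland, A. Tribuzio and C. Zillinger. On a $T_3$-structure in geometrically linearized elasticity: qualitative and quantitative analysis and numerical simulations. arXiv preprint, 2024.
\bibitem[Kir03]{K03} B. Kirchheim. \emph{Rigidity and geometry of microstructures}. Lecture Note 16, MPI MIS Leipzig, 2003.
\bibitem[Mac26]{M26} L. Machill. Sharper energy scaling bounds of the singularly perturbed Tartar square. arXiv:2611.09500, 2026.
\bibitem[PP04]{PP04} M. Palombaro and M. Ponsiglione. The three divergence free matrix fields problem. \emph{Asymptot. Anal.} 40, 2004.
\bibitem[RRT22]{RRT23} B. Rai\c{t}\u{a}, A. R\"uland and C. Tissot. On scaling properties for two-state problems and for a singularly perturbed $T_3$ structure. arXiv:2209.09309, 2022.
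\bibitem[R\"ul16]{R16} A. R\"uland. The cubic-to-orthorhombic phase transition: rigidity and non-rigidity properties in the linear theory of elasticity. \emph{Arch. Ration. Mech. Anal.} 221, 2016.
\bibitem[RT22]{RT22} A. R\"uland and A. Tribuzio. On the energy scaling behaviour of a singularly perturbed Tartar square. \emph{Arch. Ration. Mech. Anal.} 243, 401--431, 2022.
\bibitem[ST21]{ST21} M. Sorella and R. Tione. The four-state problem and convex integration for linear differential operators. arXiv:2107.10785, 2021.
\bibitem[Ste93]{S93} E. M. Stein. \emph{Harmonic analysis}. Princeton University Press, 1993.
\bibitem[Tar79]{T79} L. Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear analysis and mechanics: Heriot-Watt Symposium IV}, Pitman, 1979.
\bibitem[Tar90]{T90} L. Tartar. H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115, 1990.
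\end{thebibliography}

\end{document}
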